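# A short proof of the pipe puzzle rule for separated descents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Guo and Xiong proved that pipe puzzles compute the expansion of a product $\mathfrak G_u(x,y)\,\mathfrak G_v(x,t)$ of double Grothendieck polynomials when $u$ and $v$ have separated descents. We give a direct proof of their theorem in full generality. To each labelled lattice path across the grid we attach an explicit function, obtained by applying a Demazure operator to a product of one-variable factors. Moving the path across one cell produces exactly the puzzle tiles and their weights. Moving it across the whole grid gives the theorem. The proof uses no Yang–Baxter equation, no recurrence for the structure constants, and no computer verification.

## 1. Introduction

### Grothendieck polynomials

We work over the field $K=\mathbb Q(\beta,t_1,t_2,\dots,y_1,y_2,\dots)$ and write

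$$\langle a\rangle=1+\beta a,\qquad a\ominus b=\frac{a-b}{\langle b\rangle},\qquad\text{so that}\qquad \langle a\ominus b\rangle=\frac{\langle a\rangle}{\langle b\rangle}.$$

Let $R=K[x_r,\langle x_r\rangle^{-1}:r\ge1]$. The transposition $s_r$ acts on $R$ by exchanging $x_r$ and $x_{r+1}$. Define operators on $R$ by

$$\partial_rf=\frac{f-s_rf}{x_r-x_{r+1}},\qquad \pi_rf=\partial_r\big(\langle x_{r+1}\rangle f\big)=\langle x_r\rangle\,\partial_rf-\beta f. \tag{1}$$

Both commute with multiplication by functions symmetric in $x_r,x_{r+1}$. The Demazure operators $\pi_r$ satisfy the braid relations, so we may put $\pi_\sigma=\pi_{r_1}\cdots\pi_{r_m}$ for any reduced word $\sigma=s_{r_1}\cdots s_{r_m}$.

The double Grothendieck polynomials $\mathfrak G_w=\mathfrak G_w(x,t)$, for $w\in S_\infty$, are determined by

$$\mathfrak G_{n\cdots21}=\prod_{r+j\le n}(x_r\ominus t_j),\qquad \pi_\sigma\mathfrak G_{w\sigma}=\mathfrak G_w\quad\text{if }\ell(w\sigma)=\ell(w)+\ell(\sigma). \tag{2}$$

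They form a basis of $K[x_1,x_2,\dots]$. Define $c_{u,v}^w\in K$ by

$$\mathfrak G_u(x,y)\,\mathfrak G_v(x,t)=\sum_{w\in S_\infty}c_{u,v}^w\,\mathfrak G_w(x,t). \tag{3}$$

Fix $0\le k\le n$ and permutations $u,v\in S_n$ with *separated descents at $k$*. This means that every descent of $u$ is at most $k$ and every descent of $v$ is at least $k$, that is,

$$u(k+1)<\dots<u(n),\qquad v(1)<\dots<v(k). \tag{4}$$

### Pipe puzzles

Take an $n\times n$ grid of square cells, with rows numbered from the top and columns from the left. The edges of the cells receive labels in $\{0,1,\dots,n\}$. Label $0$ means that no pipe crosses the edge, and label $p>0$ means that pipe $p$ does. Call the labels $1,\dots,k$ *small* and the labels $k+1,\dots,n$ *large*.

Pipes enter a cell through its east and north edges and leave through its south and west edges. Write $E,N,S,W$ for the labels on these four edges. The allowed *tiles* in row $i$ and column $j$ are listed below, where $z=t_j\ominus y_i$ and $p,q>0$.

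| tile | $(E,N)$ | $(S,W)$ | condition | weight |
|---|---|---|---|---|
| empty | $(0,0)$ | $(0,0)$ | | $z$ |
| horizontal | $(p,0)$ | $(0,p)$ | | $1$ |
| vertical | $(0,p)$ | $(p,0)$ | | $1$ |
| elbow ┌ | $(p,0)$ | $(p,0)$ | | $1$ if $p$ is small, $\langle z\rangle$ if large |
| elbow ┘ | $(0,p)$ | $(0,p)$ | | $\langle z\rangle$ if $p$ is small, $1$ if large |
| crossing | $(p,q)$ | $(q,p)$ | $p<q$ | $1$ |
| bump | $(p,q)$ | $(p,q)$ | $p<q$, both small or both large | $\beta$ |
| bump | $(p,q)$ | $(p,q)$ | $p$ large, $q$ small | $\beta\langle z\rangle$ |

A *tiling* is a labelling of all edges in which every cell is an allowed tile. Its weight $\operatorname{wt}$ is the product of the weights of its tiles. For $w\in S_n$, the set $\operatorname{PP}(u,v,w)$ of *pipe puzzles* consists of the tilings with the following boundary:

- each small label $p$ is on the right side, in row $u(p)$;
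- each large label $p$ is on the top side, in column $v(p)$;
- each label $p\in\{1,\dots,n\}$ is on the bottom side, in column $w(p)$;
- all other boundary edges have label $0$.

Thus the small pipes are those that come from the right, and the large pipes are those that come from the top. This is the definition of [FGX], written with edge labels as in Table 1 of that paper.

**Theorem** (Fan–Guo–Xiong [FGX, Theorem 2.5]). *If $u,v\in S_n$ have separated descents at $k$, then for every $w\in S_n$,*

$$c_{u,v}^w=\sum_{\mathcal T\in\operatorname{PP}(u,v,w)}\operatorname{wt}(\mathcal T).$$

Since $n$ may be enlarged, this gives every coefficient in (3).

### Previous work

Knutson and Zinn-Justin [KZ] proved the case $y=t$. They use $R$-matrices of quantized loop algebras to obtain a rule for motivic Segre classes, and then take a limit. The case $k=n$, $v=w=\mathrm{id}$ is the bumpless pipe dream formula of Weigandt [W], due for $\beta=0$ to Lam, Lee and Shimozono [LLS].

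Different rules for separated descents at $\beta=0$ were given by Huang [H] for $y=t=0$ and by Samuel [S1, S2] for independent $y$ and $t$. Samuel [S3] has also given Pieri rules for general $\beta$ with independent $y$ and $t$.

The only earlier proof of the full theorem that I know is that of [FGX]. It derives two recurrences for $c_{u,v}^w$ from Demazure operators acting on $y$ and on $t$. It then introduces two $R$-matrices and two Yang–Baxter equations, with a verification by computer, to show that the puzzle sums satisfy the same recurrences. A double induction from a common initial value finishes the argument.

### What is new

The new ingredient is the closed formula (7), which assigns a function to any labelled path across the grid, together with the one-cell identity it satisfies (Lemma 3). That identity replaces both recurrences, both $R$-matrices and both Yang–Baxter equations. It is checked below in full, and comes down to the two computations

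$$\langle x\ominus y\rangle\langle t\ominus x\rangle=\langle t\ominus y\rangle,\qquad \partial_1\big((x_1-y)(t-x_2)\big)=t-y.$$

We assume no special case of the theorem, and no pipe dream formula or Pieri rule. The two standard facts about Grothendieck polynomials that we need are proved in Section 2.

The idea of moving a path through a puzzle one piece at a time comes from Vakil [V] and Knutson [K], who attach subvarieties of a Grassmannian to the intermediate stages. Encoding the order of coloured paths by Demazure-type operators is familiar from coloured vertex models [BW, BBBG]. In that setting, Bufetov and Korotkikh [BK] prove formulas for observables by means of a relation at a single vertex.

## 2. Two standard facts

For $f\in R$ and $\rho\in S_\infty$, let $f|_\rho\in K$ be the value of $f$ at $x_r=t_{\rho(r)}$ for all $r\ge1$. By (1),

$$(\pi_rf)|_\rho=\frac{\langle t_{\rho(r+1)}\rangle\, f|_\rho-\langle t_{\rho(r)}\rangle\, f|_{\rho s_r}}{t_{\rho(r)}-t_{\rho(r+1)}}. \tag{5}$$

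Write $f\equiv g$ if $f|_\rho=g|_\rho$ for all $\rho\in S_n$. This relation respects sums and products. By (5), it is also preserved by $\pi_\sigma$ for every $\sigma\in S_n$. Let $w_0=n\cdots21$, and let $\le$ denote Bruhat order.

**Lemma 1.** *We have $\mathfrak G_w|_\rho=0$ unless $w\le\rho$, and $\mathfrak G_w|_w\ne0$. Consequently $\mathfrak G_w\equiv0$ for $w\notin S_n$, and the $\mathfrak G_w$ with $w\in S_n$ are linearly independent over $K$ modulo $\equiv$.*

*Proof.* Choose $m$ with $w,\rho\in S_m$, and use downward induction on $\ell(w)$ in $S_m$. For $w=m\cdots21$, the product in (2) is nonzero at $\rho$ exactly when $\rho(r)>m-r$ for all $r\le m$. This says that $\rho=w$.

Otherwise choose $r<m$ with $ws_r>w$, and apply (5) to $f=\mathfrak G_{ws_r}$. If $\mathfrak G_w|_\rho\neq0$, then $ws_r\le\rho$ or $ws_r\le\rho s_r$. Either inequality gives $w\le\rho$, by the lifting property of Bruhat order. For $\rho=w$, exactly one term in the numerator of (5) is nonzero.

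The consequences follow because $S_n$ is a lower ideal of $S_\infty$, and the matrix $(\mathfrak G_w|_\rho)_{w,\rho\in S_n}$ is triangular with nonzero diagonal. ∎

The second fact is the product formula for dominant permutations, together with its mirror image. For $w\in S_n$ and $1\le r\le n$, put

$$\lambda_r(w)=\#\{r'>r:w(r')<w(r)\},\qquad \mu_r(w)=\#\{r'<r:w(r')>w(r)\}.$$

**Lemma 2.** *Let $w\in S_n$, and write $\lambda_r=\lambda_r(w)$ and $\mu_r=\mu_r(w)$.*

*(a) If $\lambda_1\ge\dots\ge\lambda_n$, then $\displaystyle\mathfrak G_w=\prod_{r=1}^n\ \prod_{j\le\lambda_r}(x_r\ominus t_j)$.*

*(b) If $\mu_1\le\dots\le\mu_n$, then $\displaystyle\mathfrak G_w\equiv\prod_{r=1}^n\ \prod_{n-\mu_r<j\le n}(t_j\ominus x_r)$.*

*Proof.* In each part, call the product $M$ and use downward induction on $\ell(w)$.

(a) The case $w=w_0$ is (2). If $w\ne w_0$, then $\lambda$ is not strictly decreasing. Take the least $r$ with $\lambda_r=\lambda_{r+1}$. Then $ws_r>w$, and $\lambda(ws_r)$ is obtained by adding $1$ to $\lambda_r$, so it is still weakly decreasing. By induction,

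$$\mathfrak G_{ws_r}=M\cdot(x_r\ominus t_{\lambda_r+1}).$$

Now apply $\pi_r$, noting that $M$ is symmetric in $x_r,x_{r+1}$ and that $\pi_r(x_r\ominus t_j)=1$.

(b) For $w=w_0$ the claim is

$$\mathfrak G_{w_0}\equiv\prod_{r=1}^n\ \prod_{n+1-r<j\le n}(t_j\ominus x_r). \tag{6}$$

The right side vanishes at $\rho\in S_n$ unless $\rho(r)\le n+1-r$ for all $r\le n$, that is, unless $\rho=w_0$. The same holds for the left side by Lemma 1. At $w_0$, both sides equal $\prod_{i<j\le n}(t_j\ominus t_i)$.

If $w\neq w_0$, take the greatest $r<n$ with $\mu_r=\mu_{r+1}$. Then $ws_r>w$, and $\mu(ws_r)$ is obtained by adding $1$ to $\mu_{r+1}$, so it is still weakly increasing. By induction,

$$\mathfrak G_{ws_r}\equiv M\cdot(t_{n-\mu_r}\ominus x_{r+1}).$$

Again apply $\pi_r$, noting that $M$ is symmetric in $x_r,x_{r+1}$ and that $\pi_r(t_j\ominus x_{r+1})=1$. ∎

## 3. Moving a path across one cell

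For an edge $e$ of the grid, define a function of one variable $x$ by

$$P_e(x)=\prod_{\text{rows }i\text{ above }e}(x\ominus y_i)\ \prod_{\text{columns }j\text{ to the right of }e}(t_j\ominus x).$$

The row containing a vertical edge is not counted as above it, and the column containing a horizontal edge is not counted as to its right. For a label $p>0$, put

$$\phi_{e,p}(x)=P_e(x)\cdot\begin{cases}\langle t_j\ominus x\rangle&\text{if $p$ is small and $e$ is a horizontal edge in column $j$,}\\ \langle x\ominus y_i\rangle&\text{if $p$ is large and $e$ is a vertical edge in row $i$,}\\ 1&\text{otherwise.}\end{cases}$$

Here "horizontal" and "vertical" describe the edge itself, so the north and south edges of a cell are horizontal.

A *cut* $\gamma$ is a labelled path along the edges of the grid, from its southeast corner to its northwest corner, with steps north and west. Each of $1,\dots,n$ labels exactly one of its $2n$ edges, and the other edges have label $0$.

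Let $e_1,\dots,e_n$ be the edges of $\gamma$ with nonzero labels, in the order in which the path meets them. Let $\sigma(r)$ be the label of $e_r$, so that $\sigma\in S_n$. Define

$$\boxed{\;F(\gamma)=\pi_\sigma\,\Phi(\gamma),\qquad\text{where}\quad \Phi(\gamma)=\prod_{r=1}^n\phi_{e_r,\sigma(r)}(x_r).\;} \tag{7}$$

Suppose that $\gamma$ runs along the east edge and then the north edge of the cell $(i,j)$. A tile $\theta$ in that cell *fits* $\gamma$ if its labels $E,N$ agree with those of $\gamma$. In that case, let $\gamma_\theta$ be obtained by replacing these two edges with the south and west edges of the cell, labelled as in $\theta$. Every tile has the same nonzero labels entering and leaving, so $\gamma_\theta$ is again a cut.

**Lemma 3** (one-cell identity). *In this situation,*

$$(t_j\ominus y_i)\,F(\gamma)=\sum_{\theta\text{ fits }\gamma}\operatorname{wt}(\theta)\,F(\gamma_\theta).$$

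*Proof.* Put $z=t_j\ominus y_i$, $a=x\ominus y_i$ and $b=t_j\ominus x$. Since $\langle a\rangle\langle b\rangle=\langle z\rangle$, we have

$$z=a+b+\beta ab. \tag{8}$$

The east and north edges of the cell have the same function $P_e$, which we call $C(x)$. On the four edges of the cell, the quotient $\phi_{e,p}/C$ is as follows.

| | east | north | south | west |
|---|---|---|---|---|
| $p$ small | $1$ | $\langle b\rangle$ | $a\langle b\rangle$ | $b$ |
| $p$ large | $\langle a\rangle$ | $1$ | $a$ | $b\langle a\rangle$ |

**No pipe enters the cell.** Only the empty tile fits. Its weight is $z$, and $F(\gamma_\theta)=F(\gamma)$.

**One pipe enters the cell.** It leaves to the south or to the west. Neither choice changes $\sigma$, and only one factor of $\Phi$ changes. By the $K$-linearity of $\pi_\sigma$, it suffices to check the following identities.

| | pipe enters from the east | pipe enters from the north |
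|---|---|---|
| small | $z=a\langle b\rangle+b$ | $z\langle b\rangle=a\langle b\rangle+\langle z\rangle b$ |
| large | $z\langle a\rangle=\langle z\rangle a+b\langle a\rangle$ | $z=a+b\langle a\rangle$ |

Two of these are (8). The other two are (8) with $\beta zb$ or $\beta za$ added to both sides.

**Two pipes enter the cell.** The east and north edges are then $e_r$ and $e_{r+1}$ for some $r$. In $\gamma_\theta$, their places are taken by the south and west edges, respectively. Write $\pi=\pi_r$ and $\partial=\partial_r$, and let subscripts $1,2$ on $a$ and $b$ denote evaluation at $x_r$ and $x_{r+1}$.

For each of the cuts $\gamma$ and $\gamma_\theta$ we have $\Phi=Qh$. Here $h$ is the product of the two relevant quotients $\phi_{e,p}/C$, and

$$Q=C(x_r)\,C(x_{r+1})\prod_{r'\ne r,r+1}\phi_{e_{r'},\sigma(r')}(x_{r'})$$

is common to all these cuts and symmetric in $x_r,x_{r+1}$.

Let $\tau$ be the shorter of $\sigma$ and $\sigma s_r$, so that $\pi_{\tau s_r}=\pi_\tau\pi$. If a cut meets the two labels in increasing order, then $F=\pi_\tau(Q\,h)$. If it meets them in decreasing order, then $F=\pi_\tau(Q\,\pi h)$. It therefore suffices to check the following identities.

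| | entering labels | tiles that fit | identity |
|---|---|---|---|
| (i) | $E$ small, $N$ large | crossing | $z=\pi(a_1b_2)$ |
| (ii) | $E<N$, both small | crossing, bump | $z\langle b_2\rangle=(\pi+\beta)\big(a_1\langle b_1\rangle b_2\big)$ |
| (iii) | $E<N$, both large | crossing, bump | $z\langle a_1\rangle=(\pi+\beta)\big(a_1b_2\langle a_2\rangle\big)$ |
| (iv) | $E>N$, both small | none | $z\,\pi\langle b_2\rangle=0$ |
| (v) | $E>N$, both large | none | $z\,\pi\langle a_1\rangle=0$ |
| (vi) | $E$ large, $N$ small | bump | $z\,\pi\big(\langle a_1\rangle\langle b_2\rangle\big)=\beta\langle z\rangle\,\pi(a_1b_2)$ |

Abbreviate $X_1=\langle x_r\rangle$, $X_2=\langle x_{r+1}\rangle$, $T=\langle t_j\rangle$ and $Y=\langle y_i\rangle$. Then $\langle a_m\rangle=X_m/Y$ and $\langle b_m\rangle=T/X_m$ for $m=1,2$, and (1) reads

$$\pi f=\partial(X_2f),\qquad(\pi+\beta)f=X_1\,\partial f.$$

Put $D=(x_r-y_i)(t_j-x_{r+1})/Y$. Then $a_1b_2=D/X_2$ and $\partial D=z$. The right sides of (i), (ii) and (iii) are therefore

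$$\partial D=z,\qquad X_1\,\partial\Big(\frac{TD}{X_1X_2}\Big)=\frac{zT}{X_2},\qquad X_1\,\partial\Big(\frac DY\Big)=\frac{zX_1}{Y},$$

as required. Finally,

$$\pi\langle b_2\rangle=\partial T=0,\qquad\pi\langle a_1\rangle=\partial\Big(\frac{X_1X_2}{Y}\Big)=0,\qquad\pi\big(\langle a_1\rangle\langle b_2\rangle\big)=\partial\Big(\frac{X_1T}{Y}\Big)=\beta\langle z\rangle.$$

The first two equalities give (iv) and (v). The third, together with (i), gives (vi). ∎

## 4. Proof of the theorem

Let $\gamma_0$ be the cut along the right and top sides of the grid, labelled as prescribed by $u$ and $v$. Apply Lemma 3 to every cell in turn, taking the rows from top to bottom and each row from right to left. This gives

$$\Delta\,F(\gamma_0)=\sum_{\mathcal T}\operatorname{wt}(\mathcal T)\,F(\gamma_{\mathcal T}),\qquad\text{where}\quad\Delta=\prod_{i,j=1}^n(t_j\ominus y_i)\in K^\times. \tag{9}$$

The sum is over all tilings $\mathcal T$ that agree with $\gamma_0$ on the right and top sides. The cut $\gamma_{\mathcal T}$ runs along the bottom and left sides, labelled as in $\mathcal T$. It remains to evaluate $F$ on these boundary cuts.

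**Step 1. We have $F(\gamma_0)\equiv\mathfrak G_u(x,y)\,\mathfrak G_v(x,t)$.**

Obtain $\bar u$ from $u$ by sorting its first $k$ entries into decreasing order. Obtain $\bar v$ from $v$ by sorting its last $n-k$ entries into decreasing order. Then $\bar u=u\sigma'$ and $\bar v=v\sigma''$, where $\sigma'$ permutes $\{1,\dots,k\}$ and $\sigma''$ permutes $\{k+1,\dots,n\}$. Lengths add in both products, because the sorting can be done by repeatedly swapping an adjacent increasing pair.

For $r\le k$, the edge $e_r$ of $\gamma_0$ is on the right side in row $\bar u(r)$, and it has the small label $\sigma'(r)$. For $r>k$, it is on the top side in column $\bar v(r)$, and it has the large label $\sigma''(r)$. Hence $\sigma=\sigma'\sigma''$ and $\Phi(\gamma_0)=UV$, where

$$U=\prod_{r\le k}\ \prod_{i<\bar u(r)}(x_r\ominus y_i),\qquad V=\prod_{k<r\le n}\ \prod_{\bar v(r)<j\le n}(t_j\ominus x_r).$$

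By the separated descent condition (4),

$$\lambda(\bar u)=\big(\bar u(1)-1,\dots,\bar u(k)-1,\,0,\dots,0\big),$$

$$\mu(\bar v)=\big(0,\dots,0,\,n-\bar v(k+1),\dots,n-\bar v(n)\big).$$

The first sequence is weakly decreasing and the second is weakly increasing. So Lemma 2 gives $U=\mathfrak G_{\bar u}(x,y)$ and $V\equiv\mathfrak G_{\bar v}(x,t)$.

Among the $x$-variables, $U$ and $\pi_{\sigma'}$ involve only $x_1,\dots,x_k$, while $V$ and $\pi_{\sigma''}$ involve only $x_{k+1},\dots,x_n$. By (2),

$$F(\gamma_0)=(\pi_{\sigma'}U)(\pi_{\sigma''}V)\equiv\mathfrak G_u(x,y)\,\mathfrak G_v(x,t).$$

**Step 2. If a pipe of $\mathcal T$ leaves through the left side, then $F(\gamma_{\mathcal T})\equiv0$.**

If $e_r$ is on the left side, then $\Phi(\gamma_{\mathcal T})$ contains the factor $\prod_{j=1}^n(t_j\ominus x_r)$. This factor vanishes at every $\rho\in S_n$. Thus $\Phi(\gamma_{\mathcal T})\equiv0$, and so $F(\gamma_{\mathcal T})\equiv0$.

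**Step 3. Otherwise $\mathcal T\in\operatorname{PP}(u,v,w)$ for a unique $w\in S_n$, and $F(\gamma_{\mathcal T})\equiv\Delta\,\mathfrak G_w$.**

All $n$ pipes leave through the bottom side, and their positions determine $w$. The edge $e_r$ is at the bottom of column $n+1-r$. Hence $\sigma=w^{-1}w_0$, and

$$\Phi(\gamma_{\mathcal T})=\Bigg[\prod_{r,i=1}^n(x_r\ominus y_i)\Bigg]\Bigg[\prod_{r=1}^n\ \prod_{n+1-r<j\le n}(t_j\ominus x_r)\Bigg]\Bigg[\prod_{r:\,\sigma(r)\le k}\langle t_{n+1-r}\ominus x_r\rangle\Bigg].$$

The first bracket takes the value $\Delta$ at every $\rho\in S_n$. By (6), the second is $\equiv\mathfrak G_{w_0}$, so it vanishes at every $\rho\in S_n$ other than $w_0$. The third takes the value $1$ at $w_0$. Therefore $\Phi(\gamma_{\mathcal T})\equiv\Delta\,\mathfrak G_{w_0}$, and (2) gives

$$F(\gamma_{\mathcal T})\equiv\Delta\,\pi_{w^{-1}w_0}\mathfrak G_{w_0}=\Delta\,\mathfrak G_w.$$

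**Conclusion.** Substitute Steps 1–3 into (9) and cancel $\Delta$:

$$\mathfrak G_u(x,y)\,\mathfrak G_v(x,t)\equiv\sum_{w\in S_n}\Bigg(\sum_{\mathcal T\in\operatorname{PP}(u,v,w)}\operatorname{wt}(\mathcal T)\Bigg)\mathfrak G_w(x,t).$$

By (3) and Lemma 1, the left side is also $\equiv\sum_{w\in S_n}c_{u,v}^w\,\mathfrak G_w(x,t)$. The linear independence in Lemma 1 shows that the coefficients agree. ∎

**Remark.** The independence of $y$ and $t$ is used only to cancel $\Delta$, which vanishes at $y=t$. The theorem shows that every $c_{u,v}^w$ is a polynomial in $\beta$ and the $t_j\ominus y_i$, so (3) may be specialized afterwards. Setting $\beta=0$ gives the rule for double Schubert polynomials [FGX, Theorem 2.2]. Setting $y=t$ gives the rule of [KZ], through the identification of puzzles described in [FGX, §6.1].
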